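\documentclass[pre,aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact power-law tails of correlations in driven colloidal mixtures
near close packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dense colloid driven through a narrow pore can be modeled by a generalized
asymmetric simple exclusion process (ASEP) in which a site holds up to $k$
particles. Simulations suggest that its stationary density correlations decay
with exponent $2$, and with an exponent near $5/3$ in a mixture of small and
big particles. We calculate the tails analytically at leading order of the
density expansion around close packing. For one component, the correlation is
of third order in the density of holes and decays as $x^{-2}$. The amplitude
is strictly positive for every $k\ge2$ and every nonzero drive, and is given in
closed form for large $k$. For the totally asymmetric mixture with $k=3$, the
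leading term decays as $x^{-1/2}$, much more slowly than the simulations at
lower filling suggest. Its amplitude is obtained in closed form and changes
sign when the ratio of the hopping rates is $53/145$.
\end{abstract}
\maketitle

\section{Introduction}

When a concentrated suspension flows through a pore only a few particle
diameters wide, the motion is controlled by the little free volume that
remains. The standard lattice description of such transport is the ASEP
\cite{derrida}, whose homogeneous stationary state has no correlations. In many
of its solvable variants, correlations appear but decay exponentially
\cite{gabel,basu}, and this was proposed to be the general rule \cite{hao}.

Slanina, Kotrla and Neto\v{c}n\'y \cite{skn} found a counterexample in
simulations of a model in which a site accommodates several particles. For one
species they observed a power law with exponent close to $2$, for all the
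capacities and rates they tried. For two species they estimated an exponent
$5/3$. They showed that the Kirkwood approximation can only give exponentials,
and left the explanation of the exponent $2$ open. It is also quoted as a
conjecture in Ref.~\cite{hydro}, and we know of no derivation.

Power laws are generic in anisotropic conservative systems in two or more
dimensions, where the pair correlation is a quadrupole potential
\cite{zhang,garrido}. A similar electrostatic picture applies to a locally
driven bond \cite{sadhu}. The quadrupole argument gives no tail in a homogeneous
one-dimensional system. However, higher correlation functions can be nonlocal
as well, as shown perturbatively for conserved active field theories in
Ref.~\cite{deluca}. For mixtures, algebraic correlations were obtained from
linearized field equations \cite{poncet}. Probe particles in a one-dimensional
driven fluid are known to interact through their algebraic wakes
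\cite{djls,levine}.

In this work we solve the few-body problems that govern the model of
Ref.~\cite{skn} near close packing. Three holes have two relative coordinates,
so they perform a two-dimensional random walk. We show that triple collisions
create a multipole field in this plane, and that an exact identity transfers it
to the pair correlation. With $\epsilon$ the density of holes and $a\ne b$ the
hopping rates, the result is
\begin{equation}
\lim_{\epsilon\to0}\frac{C_{ss}(x)}{\epsilon^3}=\frac{K_1}{x^2}+O(x^{-3}),
\qquad
K_1\ge\frac{3\sqrt3}{\pi}\,\frac{(a-b)^2}{a^2+ab+b^2}\,\frac{(k-1)^2}{k^3}.
\label{res1}
\end{equation}
The exact $K_1$ is given in Eq.~(\ref{K1}), and its ratio to this bound is
$1+O(1/k)$. For the totally asymmetric mixture with $k=3$, big-particle density
$\rho_b$ and big-particle hopping rate $A$, we find
\begin{equation}
\lim_{\epsilon,\rho_b\to0}\frac{C_{bb}(x)}{\rho_b^2}
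=\frac{K_2}{\sqrt x}+o(x^{-1/2}),\qquad
K_2=\frac{4\,(145A-53a)}{27\sqrt\pi\,(A+a)} .
\label{res2}
\end{equation}
In both formulas the densities go to zero before $x$ is made large. No closure
approximation is used. The passage to the infinite system relies on the usual
assumptions of a virial expansion, stated in the next section.

\section{Generalized ASEP model near close packing}
\label{sec:model}

Cell $x$ of a chain contains $n_s(x)$ small and $n_b(x)$ big particles, with
$n_s+2n_b\le k$ and $k\ge2$. Each small particle attempts to hop to a
neighboring cell at rate $a$ along the drive and $b$ against it. For big
particles the rates are $A$ and $B$. Attempts that would overfill a cell are
rejected. We denote by $C_{\alpha\beta}(x)$ the stationary covariance of
$n_\alpha(0)$ and $n_\beta(x)$.

It is convenient to follow the holes, $h_x=k-n_s(x)-2n_b(x)$, whose mean
density is $\epsilon$. We take $a>b$ and orient the axis so that holes drift to
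the right. Let
\begin{equation}
p=\frac{a}{a+b},\quad q=\frac{b}{a+b},\quad \kappa=\frac1k,\quad
\gamma=1-\kappa,\quad \nu=1-pq=p+q^2=q+p^2 ,
\end{equation}
and measure time in units of $1/[k(a+b)]$. In the one-component system, a cell
with at least one hole then sends a hole to the right at rate $p(1-\kappa h')$
and to the left at rate $q(1-\kappa h')$. Here $h'$ is the number of holes in
the target cell.

We consider translation-invariant stationary states with $\epsilon\to0$, on the
line or on rings of diverging length. For one component we assume:

(i) In any fixed number of adjacent cells, the probability of four or more
holes is negligible compared with the probability of one hole in each of three
adjacent cells.

(ii) Distant holes are independent at order $\epsilon^3$. That is, after the
limit $\epsilon\to0$, the probability of holes in three given cells divided by
$\epsilon^3$ tends to $1$ at large separations, and $C_{ss}(x)/\epsilon^3$
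tends to $0$.

No rate of decay is assumed. Sections \ref{sec:three} and \ref{sec:decay} use
neither assumption.

\section{Stationary state of three holes}
\label{sec:three}

Take three holes at $x_1\le x_2\le x_3$, with gaps $u=x_2-x_1$ and $v=x_3-x_2$.
A hop to the right is assigned to the last hole in the cell and a hop to the
left to the first, so the order is preserved. Put $g(0)=0$, $g(1)=\gamma$ and
$g(u)=1$ for $u\ge2$, and define
\begin{align}
\mathcal L_0F(u,v)={}&qF(u+1,v)+pF(u,v+1)-F(u,v)\nonumber\\
&+g(u)\,[\,pF(u-1,v)+qF(u-1,v+1)-F(u,v)\,]\nonumber\\
&+g(v)\,[\,qF(u,v-1)+pF(u+1,v-1)-F(u,v)\,].
\label{L0}
\end{align}
This generates a zero-range process \cite{evans} for the gaps. The true
dynamics differs in just two transitions. The rates of $(1,0)\to(0,0)$ and
$(0,1)\to(0,0)$ are $p(\gamma-\kappa)$ and $q(\gamma-\kappa)$, instead of
$p\gamma$ and $q\gamma$. For $k=2$ the state $(0,0)$ is absent.

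A stationary measure of $\mathcal L_0$ is
\begin{equation}
P^{(0)}(u,v)=f(u)f(v),\qquad f(0)=\gamma,\quad f(u)=1\ \ (u\ge1).
\end{equation}
Indeed, its flow is a sum of circulations around the triangles
$(u,v)\to(u,v+1)\to(u+1,v)\to(u,v)$. Their strength is $pf(u)f(v)$ in this
direction and $qf(u)f(v)$ in the opposite one. Time reversal therefore
exchanges $p$ and $q$.

The walk is recurrent, by a standard argument \cite{gaudilliere}. The form
$\mathcal E(F,F')=-\sum P^{(0)}F'\mathcal L_0F$ is a sum over triangles of
products of differences, so
$\mathcal E(F,F')^2\le\mathrm{const}\times\mathcal E(F,F)\,\mathcal E(F',F')$.
Let $F$ be the probability of reaching the origin before distance $\ell$, and
let $F'$ interpolate logarithmically between the same boundary values. The
escape flux from the origin is $\mathcal E(F,F)=\mathcal E(F,F')$. It is thus
at most a constant times $\mathcal E(F',F')=O(1/\ln\ell)$, which tends to zero.
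The true walk differs at finitely many states and is also recurrent. Being
irreducible, it has a nonnegative stationary measure $P(u,v)$ that is unique up
to a factor.

We construct $P$ from a dipole potential. Let $H(u,v)$ be the probability that
the time-reversed $\mathcal L_0$ walk reaches $(1,0)$ before $(0,1)$. Let $I$
be its stationary flux of excursions from $(1,0)$ to $(0,1)$. By recurrence,
this equals the flux in the opposite direction. We write $F_{uv}$ for $F(u,v)$.
For any constant $H_\infty$, the bounded function $G=P^{(0)}(H-H_\infty)/I$
satisfies
\begin{equation}
\sum_{u,v}G\,\mathcal L_0F=F_{01}-F_{10}
\label{dipole}
\end{equation}
for all summable $F$. In Sec.~\ref{sec:decay} we show that $H$ has a limit at
infinity, and we take $H_\infty\in[0,1]$ to be this limit.

The direct jump from $(1,0)$ to $(0,1)$ and the route through the origin
contribute $\gamma^2(p+q^2)$ to $I$. Other routes exist, so $I>\gamma^2\nu$ and
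\begin{equation}
G_{10}\ge0\ge G_{01},\qquad
0<R\equiv G_{10}-G_{01}=\frac{\gamma}{I}<\frac1{\gamma\nu}.
\label{R}
\end{equation}

The origin communicates only with $(1,0)$ and $(0,1)$, and can be eliminated
from the balance equations. This adds a rate $p^2\gamma$ to $(1,0)\to(0,1)$ and
a rate $q^2\gamma$ to the reverse transition. For the true walk, $\gamma$ is
replaced here by $\gamma-\kappa$. The true walk therefore lacks a net flux
$\sigma=\kappa(p^2P_{10}-q^2P_{01})$, which acts as a source at $(1,0)$ and a
sink at $(0,1)$. Away from the origin, the solution is
\begin{equation}
P=P^{(0)}+\sigma G,\qquad
\sigma=\frac{\kappa\gamma\,(p-q)}{1-\kappa\,(p^2G_{10}-q^2G_{01})},
\label{sigma}
\end{equation}
and $P_{00}=(\gamma-\kappa)(pP_{10}+qP_{01})$. Since $\kappa\le\gamma$ and
$p^2\le\nu$, Eq.~(\ref{R}) puts the denominator in $(0,1]$. Hence
\begin{equation}
\sigma\ge\kappa\gamma\,(p-q)>0 .
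\label{sigmabound}
\end{equation}
This solution is nonnegative. We have $P_{10}>0$, and $P_{10}-P_{01}=\sigma R$
gives $P_{01}(1-\kappa q^2R)=P_{10}(1-\kappa p^2R)>0$. Away from the origin,
$P/P^{(0)}$ is affine in $H$ and lies between its values at these two points.

\section{Three-hole correlations and their decay}
\label{sec:decay}

We need $G$ near the axes, where two holes are close together and the third is
far away. We use the kernel method for walks in the quarter plane
\cite{fim}, in a case with zero drift and a finite symmetry group
\cite{fayolle}.

\subsection{Functional equation}

For $j=0,1$ and $|X|,|Y|<1$, let $U_j(Y)=\sum_vG_{jv}Y^v$ and
$V_j(X)=\sum_uG_{uj}X^u$. Put
\begin{equation}
z_1=1/X,\quad z_2=X/Y,\quad z_3=Y,\qquad d_{ij}=pz_i+q/z_j-1 .
\end{equation}
Then $\mathcal L_0$ multiplies $X^uY^v$ by $d_{31}+g(u)d_{12}+g(v)d_{23}$. On
the curve $\mathcal K\equiv XY(d_{12}+d_{23}+d_{31})=0$, Eq.~(\ref{dipole})
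becomes
\begin{equation}
d_{12}\,(U_0+\kappa XU_1)+d_{23}\,(V_0+\kappa YV_1)=X-Y .
\label{func}
\end{equation}
The test functions $\delta_{u0}Y^v$ and $\delta_{v0}X^u$ give
\begin{align}
\gamma(p+qY)U_1-(2-pY-q/Y)U_0&=\chi(Y)\equiv(q/Y-1)(G_{00}+\kappa YG_{01})+Y,
\nonumber\\
\gamma(q+pX)V_1-(2-qX-p/X)V_0&=\bar\chi(X)\equiv(p/X-1)(G_{00}+\kappa XG_{10})-X.
\label{rows}
\end{align}
The balance at the origin reads $G_{00}=\gamma(pG_{10}+qG_{01})$.

On the curve, $2-pY-q/Y=1+d_{12}+d_{21}$ and $p+qY=X(1+d_{12})$, with similar
relations for $X$. Eliminating $U_1$ and $V_1$ we get
\begin{equation}
m_{12}U_0(Y)+m_{23}V_0(X)=T(X,Y),\qquad
m_{ij}=d_{ij}\,\frac{1+d_{ij}+\kappa d_{ji}}{1+d_{ij}} ,
\label{func2}
\end{equation}
where $T$ is analytic at $X=Y=1$ and vanishes there.

\subsection{Singularities}

Let $|Y|=1$ and $Y\ne1$. The curve is
\[
(q+p/Y)X^2-(3-pY-q/Y)X+p+qY=0 ,
\]
and $\mathrm{Re}\,(3-pY-q/Y)>2$. By Rouch\'e's theorem there is exactly one
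root with $|X|<1$. It is simple, and it is nonzero because $p\ne q$. At this
root $|1+d_{21}|=|X(q+p/Y)|<1$. It follows that $\mathrm{Re}\,d_{12}>0$ and
$\mathrm{Re}\,(1+d_{12}+\kappa d_{21})>2-\gamma-\kappa=1$, so $m_{12}\ne0$.
Equations (\ref{func}) and (\ref{rows}) thus continue $U_0$ and $U_1$
analytically through $Y$. The same holds for $V_0$ and $V_1$. Only the point
$X=Y=1$ can be singular on the unit circles.

With $s=X-1$ and $t=Y-1$,
\begin{equation}
\mathcal K=s^2-st+t^2+st\,(qs+pt).
\label{kernel}
\end{equation}
Two branches cross at $s=t=0$, with tangents $s=e^{\pm i\pi/3}t$. On the curve,
$z_1z_2z_3=1$ and $\sum_i(pz_i+q/z_i)=3$. Hence the $z_i$ are the three roots
of $(1-z)^3=\tau z(p+qz)$ for some $\tau$. Define
\[
\zeta(z)=(1-z)[z(p+qz)]^{-1/3},\qquad
\xi=-\zeta(1/X)\simeq-s,\qquad \eta=\zeta(Y)\simeq-t .
\]
In these local coordinates the branches are exactly $\xi=e^{\pm i\pi/3}\eta$.
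Each $m_{ij}\simeq q\zeta(z_j)-p\zeta(z_i)$ has a simple zero on each branch,
because $\zeta(z_i)/\zeta(z_j)$ is not real.

We multiply Eq.~(\ref{func2}) by $\Omega=m_{21}m_{31}m_{32}$. The product
$\Omega m_{12}$ is symmetric in $z_1,z_2$, so it has the same value on both
branches at given $Y$. Likewise, $\Omega m_{23}$ is a function of $X$ alone,
with a zero of order four. Put $\tilde V(\xi)=\Omega m_{23}V_0$. Since $G$ is
bounded, $\tilde V=O(\xi^3)$ for $|\arg\xi|\le5\pi/12$. Subtracting the
equations on the two branches removes $U_0$ and leaves
\begin{equation}
\tilde V(e^{i\pi/3}\eta)-\tilde V(e^{-i\pi/3}\eta)=\sum_{n\ge4}\tau_n\eta^n
\qquad(|\arg\eta|<\pi/12),
\end{equation}
with a convergent series on the right. A particular solution is
\begin{equation}
\sum_{3\nmid n}\frac{\tau_n\xi^n}{2i\sin(n\pi/3)}
+\frac{3\ln\xi}{2\pi i}\sum_{3\mid n}(-1)^{n/3}\tau_n\xi^n .
\end{equation}
Its difference from $\tilde V$ takes equal values near the two edges of the
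sector $|\arg\xi|\le\pi/3$. The difference is therefore a single-valued
function of $\xi^3$. It is also $O(\xi^3)$, and hence analytic at zero.

The logarithm starts at order $\xi^6$. Dividing by $\Omega m_{23}$, we see that
$V_0$ consists of at most a simple pole, an analytic part, and $s^2\ln(-s)$
times an analytic function. The same holds for $U_0$. A change of $H_\infty$
adds a simple pole to $V_0$, and we choose $H_\infty$ to cancel the pole. Then
Eq.~(\ref{func2}) shows that $U_0$ has no pole either. Using Eq.~(\ref{rows}),
\begin{equation}
U_j=U_j^{\rm r}+t^2\ln(-t)\,U_j^{\rm s},\qquad
V_j=V_j^{\rm r}+s^2\ln(-s)\,V_j^{\rm s},
\label{local}
\end{equation}
with analytic coefficients. They satisfy $U_0^{\rm s}(1)=\gamma U_1^{\rm s}(1)$
and $V_0^{\rm s}(1)=\gamma V_1^{\rm s}(1)$. The regular parts obey
Eq.~(\ref{rows}) by themselves.

\subsection{Amplitude}

Let $\alpha=U_1^{\rm s}(1)$. To leading order on the branches,
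$d_{12}\simeq qt-s$, $d_{23}\simeq ps-t$ and $(ps-t)s^2\simeq(qt-s)t^2$. The
terms $t^3\ln(-t)$ in Eq.~(\ref{func}) must cancel, so
$V_1^{\rm s}(1)=-\alpha$. What remains of the singular parts is
\begin{equation}
\alpha(qt-s)t^2\,[\ln(-t)-\ln(-s)]\simeq S(s,t)\equiv
-\frac{\pi\alpha}{3\sqrt3}\,(qt-s)(2s-t)\,t ,
\end{equation}
where we used $2s-t\simeq\pm i\sqrt3\,t$. Thus the analytic function
\begin{equation}
Z=d_{12}(U_0^{\rm r}+\kappa XU_1^{\rm r})
+d_{23}(V_0^{\rm r}+\kappa YV_1^{\rm r})+S-(s-t)
\end{equation}
is $o(t^3)$ on both branches. A homogeneous polynomial that vanishes on both
tangents is divisible by $s^2-st+t^2$. Proceeding degree by degree, we find
that $Z$ equals $\mathcal K$ times a polynomial of degree at most one, up to
terms of degree four.

Define a linear functional $\Lambda$ on Taylor series by the values
\begin{equation}
\begin{array}{c|ccccccccc}
&s&t&s^2&st&t^2&s^3&s^2t&st^2&t^3\\ \hline
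\Lambda&\gamma(p-\kappa\nu)&-\gamma(q-\kappa\nu)&\gamma(1+p)&\gamma(p-q)
&-\gamma(1+q)&1&p&-q&-1
\end{array}
\end{equation}
and by zero on all other monomials. It changes sign under the mirror exchange
$(s,p)\leftrightarrow(t,q)$. By Eq.~(\ref{kernel}) it annihilates $\mathcal K$,
$s\mathcal K$ and $t\mathcal K$. Therefore $\Lambda[Z]=0$.

Put $\theta=p-\kappa(1+q)$ and $\bar\theta=q-\kappa(1+p)$. From
$d_{12}=(qt-s)/(1+s)$ we obtain
\begin{align}
\Lambda[d_{12}]&=\kappa\nu(\theta-p+q),&
\Lambda[td_{12}]&=\kappa\nu,&\Lambda[t^2d_{12}]&=0,\nonumber\\
\Lambda[Xd_{12}]&=-\gamma\nu(\theta+q),&
\Lambda[tXd_{12}]&=-\gamma\nu,&\Lambda[t^2Xd_{12}]&=0 .
\end{align}
The unknown Taylor coefficients of $U_j^{\rm r}$ then enter only in the
combinations fixed by Eq.~(\ref{rows}):
\begin{equation}
\Lambda[d_{12}(U_0^{\rm r}+\kappa XU_1^{\rm r})]
=-\kappa\nu\,[\theta\chi(1)+\chi'(1)] .
\end{equation}
The mirror term is $\kappa\nu[\bar\theta\bar\chi(1)+\bar\chi'(1)]$. Inserting
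$\chi$, $\bar\chi$ and $G_{00}$, the two terms add up to
$-\kappa\nu[3\gamma+\kappa(3\nu-1-\kappa\nu)R]$. Finally,
$\Lambda[S]=2\pi\nu\alpha/(3\sqrt3)$ and $\Lambda[s-t]=\gamma(1-2\kappa\nu)$.
Hence
\begin{equation}
\alpha=\frac{3\sqrt3}{2\pi\nu}\,M,\qquad
M=\gamma(1+\kappa\nu)+\kappa^2\nu\,(3\nu-1-\kappa\nu)\,R>\gamma .
\label{M}
\end{equation}
The inequality follows from $\nu\ge3/4$, $\kappa\le1/2$ and $R>0$.

The coefficient of $X^u$ in $(1-X)^2\ln(1-X)$ is $-2/[u(u-1)(u-2)]$. There are
no other singularities on the unit circle, so singularity analysis
\cite{flajolet} of Eq.~(\ref{local}) gives
\begin{equation}
G(u,j)=\frac{2\alpha f(j)}{u^3}+O(u^{-4}),\qquad
G(j,v)=-\frac{2\alpha f(j)}{v^3}+O(v^{-4}),\qquad j=0,1 .
\label{Gtail}
\end{equation}

It remains to verify that $H\to H_\infty$ in all directions. For $u,v\ge2$ the
walk is homogeneous with zero drift, and its scaling limit is a Brownian
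motion, which does not leave a wedge through the tip. A walk started far from
the corner therefore reaches $u=1$ or $v=1$ far from the corner, with
probability tending to one. There $H$ is close to $H_\infty$ by
Eq.~(\ref{Gtail}). In particular, $P\to1$ when both gaps are large.

\section{Long-range correlations}

\subsection{Implications of stationarity}

Let $j_x$ be the instantaneous mean current of holes from $x$ to $x+1$, and let
$\Theta(x)=\langle h_0j_x\rangle-\langle h_0j_{-x-1}\rangle$. For $x\ge2$,
translation invariance gives
$\mathrm d\langle h_0h_x\rangle/\mathrm dt=\Theta(x-1)-\Theta(x)$. So
$\Theta$ is constant for $x\ge1$ in a stationary state. On the line the
constant is zero, because the spatial averages of $j$ to the left and to the
right have the same limit by the ergodic theorem. On a ring of length $L$ it is
zero because $\Theta(L-1-x)=-\Theta(x)$. Thus, at any density,
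\begin{equation}
\langle h_0j_x\rangle=\langle h_0j_{-x-1}\rangle\qquad(x\ge1).
\label{identity}
\end{equation}
The same argument applies to the density and current of big particles.

\subsection{One-component system}

Write $j_x=ph_x-qh_{x+1}-\omega_x$. The term $\omega_x$ vanishes unless the two
cells contain at least two holes. For $(h_x,h_{x+1})=(2,0)$, $(0,2)$ and
$(1,1)$, it equals $p$, $-q$ and $\kappa(p-q)$, respectively. Equation
(\ref{identity}) becomes the exact relation
\begin{equation}
C_{ss}(x)-C_{ss}(x+1)=\langle h_0\omega_x\rangle-\langle h_0\omega_{-x-1}\rangle .
\label{exact}
\end{equation}
Its right-hand side involves at least three holes.

Let $\Pi(u,v)$ be the mean number, per cell, of triples of consecutive holes
with gaps $u,v$. A fourth hole affects the rates of a triple only if it is
within one cell of it. By (i), $\Pi$ obeys the balance equations of
Sec.~\ref{sec:three} up to errors $o(\Pi_{11})$. These equations bound each
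ratio $\Pi(u,v)/\Pi_{11}$, since $(1,1)$ can be reached from every state. Every
limit point of the ratios is a nonnegative stationary measure of the three-hole
walk. By uniqueness, $\Pi=\mathcal N[P+o(1)]$ with
$\mathcal N=\Pi_{11}/P_{11}$. Equation (\ref{exact}) now gives
\begin{equation}
C_{ss}(x)-C_{ss}(x+1)=\mathcal N\,[\Delta(x)+o(1)],
\label{increments}
\end{equation}
where
\begin{align}
\Delta(x)={}&p\,[P(x,0)-P(0,x+1)]+q\,[P(0,x)-P(x+1,0)]\nonumber\\
&+\kappa(p-q)\,[P(x,1)-P(1,x)] .
\end{align}
The product part $P^{(0)}$ cancels in $\Delta$. From Eqs.~(\ref{sigma}) and
(\ref{Gtail}), using $\gamma+\kappa=1$,
\begin{equation}
\Delta(x)=4(p-q)\,\sigma\alpha\,x^{-3}+O(x^{-4}).
\label{Delta}
\end{equation}
So far only (i) was used. It holds trivially on a ring with three holes, where
Eqs.~(\ref{increments})--(\ref{Delta}) are therefore unconditional as
$L\to\infty$.

Assumption (ii) fixes $\mathcal N\simeq\epsilon^3$ and the constant of
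summation. Then $C_{ss}(x)/\epsilon^3\to\sum_{y\ge x}\Delta(y)$. This is the
inverse-square law of Eq.~(\ref{res1}), with
\begin{equation}
K_1=\frac{3\sqrt3}{\pi}\,\frac{(p-q)\,\sigma M}{\nu}
=\frac{3\sqrt3}{\pi}\,\frac{(p-q)^2}{\nu}\,
\frac{\kappa\gamma M}{1-\kappa(p^2G_{10}-q^2G_{01})} .
\label{K1}
\end{equation}
Equations (\ref{sigmabound}) and (\ref{M}) give the lower bound in
Eq.~(\ref{res1}). The two lattice constants $G_{10}$ and $G_{01}$ are bounded
by Eq.~(\ref{R}), so $K_1$ exceeds that bound only by a factor $1+O(1/k)$. The
capacity and the rates enter the amplitude but not the exponent.

One consequence for the infinite system needs no assumption. Suppose that the
connected correlations of $n=2,3,4$ distinct holes were bounded by
$\epsilon^n$ times a fixed exponentially decaying function of their spread, as
in a dilute equilibrium gas with short-range forces. Then (i) and (ii) would
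hold, and Eq.~(\ref{res1}) would contradict the bound for $n=2$. Such uniform
exponential clustering is therefore impossible for any $k\ge2$ and $a\ne b$.

\subsection{Two-component system}

We take $k=3$ and $b=B=0$, as in the long-range simulations of
Ref.~\cite{skn}. In place of (i) and (ii), we assume that the probability of
finding $n\le3$ holes and $m\le3$ big particles in given cells is uniformly
$O(\epsilon^n\rho_b^m)$. We also assume that the leading coefficients, which we
call weights, factorize when the objects form two distant groups. The weights
for $n,m\le2$ then obey closed balance equations.

Holes move to the right at rate $1$ into a cell with three small particles,
$2/3$ into a cell with two, and $1/3$ into a cell with one. A big particle
moves to the left at rate $A/(3a)$ when its left neighbor holds two holes. If
such a pair has formed, it moves the big particle before separating with
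probability
\[
\beta=A/(A+a).
\]

Consider first one big particle, and work in its frame with the particle in
cell $0$. Let $Q(m,n)$ be the weight of two holes at $m\le n$. Holes never move
back, so the incoming weight $Q=f(n-m)$, with $f(0)=2/3$, persists for all
$n\le-2$. The later balance equations can be solved in order of increasing $n$.
For $m\le-3$ their bounded solution is $Q(m,-1)=3$ and $Q(m,n)=1$ for $n\ge0$.
Next, $Q(-2,-1)=11/3$, so the flux into $(-1,-1)$ is $22/9$. The part
\[
J=22\beta/9
\]
of this flux moves the big particle and reappears at $(1,1)$. The rest goes to
$(-1,0)$. Thus
\begin{equation}
Q(-2,n)=1+\frac{2^{-n}}{9}\quad(n\ge0),\qquad
Q(-1,0)=\frac{32-22\beta}{9},\qquad Q(0,0)=0,
\end{equation}
and $\frac43Q(-1,n)=Q(-1,n-1)+Q(-2,n)$ for $n\ge1$.

In the region $m\ge0$, $n\ge1$, put $\phi(u,n)=Q(n-u,n)-f(u)$. Here the pair
moves freely: $(u,n)\to(u+1,n+1)$ at rate $1$, and $(u,n)\to(u-1,n)$ at rate
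$g(u)$. The deviation $\phi$ has a source $J$ at $(u,n)=(0,1)$, and sources
$s_n=Q(-1,n)/3-1-\frac23\delta_{n1}$ at $u=n$. The recursion above gives
\begin{equation}
\sum_{n\ge1}s_n\lambda^n=\frac{\lambda}{9(4-3\lambda)}
\left[5-22\beta+\frac1{2-\lambda}\right]-\frac{2\lambda}3 .
\end{equation}

Let $0<z<1$, $r=\sqrt{1-z}$ and $w=1/(1+r)$. Take the test function equal to
$z^nw^u$ for $u\ge1$ and to $z^n(3-w)/2$ for $u=0$. The free generator
annihilates it for $u\ge1$. At $u=0$ it gives $-z^nr(3+2r)/[2(1+r)]$. With
$D_n=\phi(0,n)$ and $D(z)=\sum_{n\ge1}D_nz^n$, stationarity implies
\begin{equation}
\frac{r(3+2r)}{2(1+r)}\,D(z)=\sum_{n\ge1}s_n(1-r)^n+Jz\,\frac{3-w}2 ,
\label{Dbalance}
\end{equation}
that is,
\begin{equation}
D(z)=\frac{2(1-r)\,[\,99\beta(1+r)^2-19-18r\,]}{9(1+3r)(3+2r)} .
\end{equation}
The only singularity in the closed unit disc is the branch point $z=1$. There
the coefficient of $r$ is $8(53-198\beta)/81$, so
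\begin{equation}
D_n=\frac{4(198\beta-53)}{81\sqrt\pi}\,n^{-3/2}+O(n^{-5/2}).
\label{Dn}
\end{equation}
A big particle thus leaves an algebraic wake in the density of hole pairs.

Now place a second big particle in cell $y>0$. It does not affect $J$, nor the
weights with $n\le y-2$. Suppose the front hole leaves cell $y-2$ when the gap
is $u$. The rear hole then catches up with it in cell $y-1$ with probability
$\frac23(\frac34)^u$. Hence the flux of pairs that move the second particle is
$J[1+\psi(y)]$, where
\begin{equation}
\psi(y)=\tfrac3{11}W_{y-2},\qquad W_n=\sum_u(3/4)^u\phi(u,n).
\end{equation}
This holds up to exponentially small terms, which come from rear holes that
have not yet passed the first particle.

Multiply the balance equations at fixed $n\ge2$ by $(3/4)^u$ and sum over $u$.
Using $\phi(1,n)=\frac32D_n$, we get
$W_{n-1}=\frac89W_n+\frac{11}{18}D_n$, again up to exponentially small terms.
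The sequence $W_n$ is bounded, so iteration toward large $n$ gives
$W_n\simeq\frac{11}2D_n$. Since $198\beta-53=(145A-53a)/(A+a)$,
\begin{equation}
\psi(y)=\tfrac12K_2\,y^{-3/2}+O(y^{-5/2}).
\label{psi}
\end{equation}

The same pair of holes may move both particles. Let $E(y)$ be the probability
that two holes starting in cell $1$ move a big particle in cell $y$. Repeating
the calculation with only a unit source at $(0,1)$ in Eq.~(\ref{Dbalance})
gives $E(y)=O(y^{-1/2})$. The flux of pairs that move the second particle but
not the first is $J[1+\psi(y)-E(y)]$. For $y\ge2$ it is positive, and $E(y)<1$.

Let $\Gamma(y)$ be the weight of two big particles at distance $y$. A hop of
the first increases the distance, and a hop of the second decreases it. By
Eq.~(\ref{identity}) for big particles, the fluxes between distances $y-1$ and
$y$ are equal. At order $\epsilon^2\rho_b^2$ this reads
\begin{equation}
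J\,\Gamma(y-1)=J\,[1+\psi(y)-E(y)]\,\Gamma(y)+J\,E(y)\,\Gamma(y-1).
\end{equation}
The last term counts pairs that first raise the distance from $y-1$ to $y$ and
then lower it again. With $\Gamma(\infty)=1$, Eq.~(\ref{psi}) gives
\begin{equation}
\Gamma(x)=\prod_{y>x}\left[1+\frac{\psi(y)}{1-E(y)}\right]
=1+\frac{K_2}{\sqrt x}+O(x^{-1}).
\end{equation}
This is Eq.~(\ref{res2}). As $\epsilon\to0$ we have $n_s=3-2n_b$, so the other
correlations follow from $C_{ss}=-2C_{sb}=-2C_{bs}=4C_{bb}$.

The correlations thus survive at close packing, as was seen for nearest
neighbors in Ref.~\cite{skn}. For $A=a/2$ we get $K_2=52/(27\sqrt\pi)>0$. This
agrees in sign with the large-distance $C_{bb}$ reported there. The tail is
negative for $A/a<53/145$.

\section{Conclusions}

We derived the long-range correlations of the generalized ASEP at leading order
around close packing. For one component the exponent is exactly $2$, for every
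capacity $k\ge2$ and every nonzero drive. Triple collisions spoil the product
measure of the gaps and create a three-hole correlation decaying as $x^{-3}$.
The exact relation (\ref{exact}) identifies it with the gradient of the pair
correlation. The origin of the exponent is therefore a potential problem in two
dimensions, as in the driven lattice gas of Ref.~\cite{zhang}. Here, however,
the plane is spanned by the two gaps between three holes.

In the mixture a big particle needs two holes to move, and it leaves a wake
$x^{-3/2}$ in the density of hole pairs. The wake biases the hopping of the
next big particle, and summing this bias gives a correlation $x^{-1/2}$. The
estimate $5/3$ of Ref.~\cite{skn}, made at $\epsilon=0.8$, therefore does not
describe the close-packed limit.

Two limitations remain. We have not proved the assumptions of the density
expansion for the infinite system. Nor have we controlled higher orders
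uniformly in $x$. They may become important at distances of order $1/\epsilon$
or $1/\rho_b$, so the limit $x\to\infty$ at fixed density is not settled here.
Equation (\ref{exact}) holds at all densities, and reduces that question for
one component to the decay of a three-point function.

\end{document}
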